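\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Rrr}{{\mathbb R}}

\begin{document}

\title{The Convex Hull of Flag Vectors of Polytopes Is Not a Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $d \geq 6$ the closed convex hull of the flag vectors of $d$-dimensional polytopes is not a cone. This answers, in these dimensions, the flag vector version of a question of Nevo. The result follows from a new linear inequality which holds for all $d$-polytopes and is tight only for the polar of the second hypersimplex. Thus a linear functional of the flag vector which is bounded below need not be minimized by the simplex. We also show that for $d \geq 5$ there are exactly two elementary $(d-2)$-simplicial $2$-simple $d$-polytopes.
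\end{abstract}

\section{Introduction}

In 1906 Ernst Steinitz~\cite{Steinitz} determined the $f$-vectors of three-dimensional polytopes. They are the integer solutions of
$$ f_{0} - f_{1} + f_{2} = 2, \qquad f_{2} \leq 2 f_{0} - 4, \qquad f_{0} \leq 2 f_{2} - 4 . $$
Both inequalities are tight for the tetrahedron, and the convex hull of the $f$-vectors is a cone with the tetrahedron at its apex. By the $g$-theorem~\cite{Billera_Lee,Stanley_g}, the closed convex hull of the $f$-vectors of simplicial $d$-polytopes is likewise a cone, whose apex is given by the simplex $\Delta_{d}$.

For a general $d$-polytope $Q$ one studies the {\em flag vector} $f(Q)$; see~\cite{Bayer_Billera}. Its entry $f_{S}$, for $S \subseteq \{0, \ldots, d-1\}$, counts the chains of faces whose set of dimensions is $S$. Let $K_{d}$ be the closed convex hull of the flag vectors of all $d$-polytopes, and let $C_{d}$ be the smallest closed convex cone with apex $f(\Delta_{d})$ containing them. The equality
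\begin{equation}
 K_{d} = C_{d}
\label{equation_question}
\end{equation}
says that every linear functional which is bounded below on flag vectors is minimized by the simplex. The simplex does minimize the toric $g$-numbers~\cite{Karu,Stanley_h}, their convolutions~\cite{Kalai_basis} and the coefficients of the ${\bf cd}$-index~\cite{Billera_Ehrenborg}. Nevo~\cite[Problem~1.2]{Nevo} asks whether this and other features of the simplicial case persist for general polytopes. He raises the questions both for $f$-vectors and for flag vectors, and records them as open for $d \geq 4$.

We disprove~\eqref{equation_question} for all $d \geq 6$. For an $m$-polytope $R$ with $m \geq 4$ let
\begin{align*}
\alpha(R) & = f_{m-3,m-2} - 3 \cdot f_{m-3} , \\
\beta(R) & = f_{0,m-2} - (m-1) \cdot f_{m-2} , \\
g_{2}(R) & = f_{1} + f_{0,2} - 3 \cdot f_{2} - m \cdot f_{0} + \binom{m+1}{2} ,
\end{align*}
and put $\delta = \alpha + \beta + g_{2}$. Define the {\em defect} of a $d$-polytope $Q$ by
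$$ D(Q) = \sum_{F} \delta(Q/F) , $$
where $F$ ranges over the faces of dimension $-1, 0, \ldots, d-5$ and $Q/F$ is the quotient polytope. We prove that every polytope of dimension $d \geq 6$ satisfies the linear inequality
\begin{equation}
 f_{0}(Q) \leq 2d + 2 + 2^{d-2} \cdot d^{3} \cdot D(Q) .
\label{equation_main}
\end{equation}
For the simplex it reads $d+1 \leq 2d+2$, whereas the polar of the second hypersimplex attains equality.

\section{Quotients, rigidity and stacked spheres}

For the basic theory of polytopes, see~\cite{Ziegler}. We identify a face with its vertex set and write $\cong$ for combinatorial equivalence. A {\em ridge} of an $m$-polytope, or of a simplicial $(m-1)$-sphere, is a face of dimension $m-2$. The {\em quotient} $Q/F$ is a polytope of dimension $\dim Q - \dim F - 1$ whose face lattice is the interval $[F,Q]$. In particular, $Q/\emptyset = Q$. Summing a flag number of $Q/F$ over all faces $F$ of a given dimension yields a flag number of $Q$. Hence the defect is a linear functional of the flag vector. It is a sum of convolutions in the sense of Kalai~\cite{Kalai_basis}.

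Every $(m-3)$-face of an $m$-polytope $R$ lies in at least three ridges, and $\alpha(R)$ is the total excess. Every ridge has at least $m-1$ vertices, and $\beta(R)$ is the total excess. Thus both numbers are non-negative. The polytope is {\em $2$-simple} if $\alpha(R) = 0$, it is {\em $(m-2)$-simplicial} if $\beta(R) = 0$, and it is {\em elementary} if $g_{2}(R) = 0$.

A {\em stress} on a graph with vertices in $\Rrr^{m}$ is an assignment of real numbers $\omega_{uv}$ to the edges such that $\sum_{u} \omega_{uv} \cdot (u-v) = 0$ at each vertex $v$. The next result is due to Whiteley~\cite{Whiteley}. Its use in face enumeration is due to Kalai~\cite{Kalai_rigidity}.

\begin{theorem}[Whiteley]
Let $R$ be an $m$-polytope in $\Rrr^{m}$, where $m \geq 4$. Add diagonals to the graph of $R$ so as to triangulate every $2$-face. The resulting graph is infinitesimally rigid, that is, its space of stresses has dimension $g_{2}(R)$.
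\end{theorem}

\begin{corollary}
Let $R$ be an $m$-polytope, where $m \geq 4$.
\begin{itemize}
\item[(a)] Every face $F$ of dimension at least $4$, including $R$ itself, satisfies $0 \leq g_{2}(F) \leq g_{2}(R)$.
\item[(b)] Any $N$ vertices of $R$ span at most $m \cdot N + g_{2}(R)$ edges.
\end{itemize}
\label{corollary_rigidity}
\end{corollary}
\begin{proof}
A stress on a subgraph extends by zero to the whole graph, which proves (a). The stresses on a subgraph with $N$ vertices and $E$ edges are the solutions of $m \cdot N$ linear equations in $E$ unknowns. Hence $E - m \cdot N \leq g_{2}(R)$.
\end{proof}

It follows that all the terms which make up the defect are non-negative.

A {\em stacked $m$-ball} is a simplicial complex built from one $m$-simplex by repeatedly attaching an $m$-simplex, with one new vertex, along an $(m-1)$-face of the boundary. We call its $m$-faces {\em cells} and its interior $(m-1)$-faces {\em walls}. For $m \geq 3$, induction on the number of cells gives the following.
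\begin{itemize}
\item[(S1)] Every face with at most $m-1$ vertices lies on the boundary.
\item[(S2)] The cells and the walls containing a given face, possibly the empty one, are the nodes and the edges of a tree.
\item[(S3)] A face with $m-2$ vertices which lies in $k$ walls lies in exactly $k+3$ faces with $m-1$ vertices.
\end{itemize}
For instance, to see (S3), attach a cell with new vertex $v$ along the face $W$. A face $\sigma \subseteq W$ with $m-2$ vertices gains the wall $W$ and the face $\sigma \cup \{v\}$. A face with $m-2$ vertices which contains $v$ lies in no wall and in three faces with $m-1$ vertices. The other faces are unaffected.

We need the case of equality in the lower bound theorem~\cite{Kalai_rigidity}.

\begin{theorem}[Kalai]
For $m \geq 4$, a simplicial $(m-1)$-sphere with $f_{1} = m \cdot f_{0} - \binom{m+1}{2}$ is the boundary of a stacked $m$-ball.
\label{theorem_Kalai}
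\end{theorem}

\begin{lemma}
Let $\Sigma$ be the boundary of a stacked $m$-ball, where $m \geq 5$. Let $y$ be a real function on the ridges of $\Sigma$ such that $\sum_{\rho \supset \sigma} y(\rho) = 0$ for every face $\sigma$ with $m-2$ vertices. Then $y = 0$.
\label{lemma_kernel}
\end{lemma}
\begin{proof}
First consider a function $z$ on the pairs of a set with at least five elements, whose sum over the three pairs in any triple is zero. Adding the equations of the triples $pqr$ and $pqs$ and subtracting those of $prs$ and $qrs$ gives $z(pq) = z(rs)$. Two pairs which meet are disjoint from a common third pair. Hence $z$ is constant, and so it is zero.

Let $v$ be the new vertex of the last cell and let $W$ be the set of the other $m$ vertices of this cell. If there is only one cell, let $v$ be any vertex. The faces through $v$ with $m-1$ vertices, respectively $m-2$ vertices, arise from $W \cup \{v\}$ by deleting a pair, respectively a triple, of $W$. By the first paragraph, $y$ vanishes on all ridges through $v$. This settles the case of one cell. Otherwise, by (S1), the remaining ridges are those of the sphere obtained by removing the last cell. The hypothesis holds for this sphere, and we conclude by induction.
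\end{proof}

\section{The polar hypersimplex}

Let $d \geq 4$. The {\em second hypersimplex} is the $d$-polytope
$$ \left\{ (x_{0}, \ldots, x_{d}) \in [0,1]^{d+1} \: : \: x_{0} + \cdots + x_{d} = 2 \right\} . $$
Its vertices are the points $e_{i} + e_{j}$ with $i \neq j$, and its edges join $e_{i} + e_{j}$ to $e_{i} + e_{k}$. Each of its faces is a simplex or a second hypersimplex, and its $2$-faces are triangles.

Let $T_{d}$ be the polar polytope. It has $2d+2$ vertices $a_{0}, \ldots, a_{d}, b_{0}, \ldots, b_{d}$, where $a_{i}$ corresponds to the facet $x_{i} = 1$ and $b_{i}$ to the facet $x_{i} = 0$. Write $B_{i}$, $B_{ij}$ and $B_{ijk}$ for the set $\{b_{0}, \ldots, b_{d}\}$ with the vertices of the indicated distinct indices deleted. The facets and the ridges of $T_{d}$ are
\begin{equation}
 F_{ij} = \{a_{i}, a_{j}\} \cup B_{ij}
 \qquad \text{ and } \qquad
 R_{i;jk} = \{a_{i}\} \cup B_{ijk} .
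\label{equation_faces}
\end{equation}
The ridges are simplices. The facet $F_{ij}$ is a bipyramid, bounded by the ridges $R_{i;jk}$ and $R_{j;ik}$ for $k \neq i,j$. The edges are $b_{i}b_{j}$ and $a_{i}b_{j}$ for $i \neq j$. Thus $a_{i}$ has degree $d$ and $b_{i}$ has degree $2d$.

Call a labeling of the vertices {\em standard} if the facets are as in~\eqref{equation_faces}. The degrees distinguish the $a$-vertices from the $b$-vertices, and $a_{i}$ is the only other vertex not adjacent to $b_{i}$. Hence a standard labeling is unique up to permuting the indices. For $d \geq 5$ the vertex figure $T_{d}/b_{l}$ is $T_{d-1}$, and the neighbors $a_{i}, b_{i}$ of $b_{l}$, where $i \neq l$, give a standard labeling of it.

\begin{lemma}
We have $D(\Delta_{d}) = D(T_{d}) = 0$.
\label{lemma_zero}
\end{lemma}
\begin{proof}
Each quotient of dimension $m \geq 4$ is either $\Delta_{m}$ or $T_{m}$. Clearly $\delta(\Delta_{m}) = 0$. The description above gives $\alpha(T_{m}) = \beta(T_{m}) = 0$ and
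$g_{2}(T_{m}) = 3 \binom{m+1}{2} - m \cdot (2m+2) + \binom{m+1}{2} = 0$.
\end{proof}

There are infinitely many $(m-2)$-simplicial $2$-simple polytopes in each dimension $m \geq 4$; see Paffenholz and Ziegler~\cite{Paffenholz_Ziegler} and Novik and Zheng~\cite{Novik_Zheng}. Paffenholz and Werner~\cite{Paffenholz_Werner} constructed infinitely many elementary ones for $m = 4$. In higher dimensions there are just two.

\begin{theorem}
Let $R$ be a polytope of dimension $m \geq 5$ with $\delta(R) = 0$. Then $R \cong \Delta_{m}$ or $R \cong T_{m}$.
\label{theorem_classification}
\end{theorem}
\begin{proof}
Each facet of $R$ is a simplicial polytope of dimension at least $4$, and it is elementary by Corollary~\ref{corollary_rigidity}(a). By Theorem~\ref{theorem_Kalai} we may replace each facet by a stacked $(m-1)$-ball with the same boundary. Two facets of $R$ meet in a simplex, so the vertex set of an interior face of one of these balls is contained in no other facet. The result is therefore a simplicial $(m-1)$-sphere $\Sigma$. By (S1) it has the same faces of dimension at most $m-3$ as $R$. In particular, it has the same graph. Since $g_{2}(R) = 0$ and the $2$-faces of $R$ are triangles, Theorem~\ref{theorem_Kalai} shows that $\Sigma$ is the boundary of a stacked $m$-ball~$X$.

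For a ridge $\rho$ of $\Sigma$ let $w(\rho)$ be the number of walls of $X$ containing it. Let $x(\rho) = 0$ if $\rho$ is a ridge of $R$, and let $x(\rho) = 1$ otherwise. Consider a face $\sigma$ with $m-2$ vertices which lies in $k$ walls of $X$. By (S1) and (S3) it lies in $k+3$ ridges of $\Sigma$. Exactly three of these are ridges of $R$, since $\alpha(R) = 0$. Furthermore, each wall through $\sigma$ contains two ridges through $\sigma$. Hence
$$ \sum_{\rho \supset \sigma} x(\rho) = k
 \qquad \text{ and } \qquad
 \sum_{\rho \supset \sigma} w(\rho) = 2k . $$
Lemma~\ref{lemma_kernel}, applied to $2x - w$, yields $w = 2x$. Thus every ridge of $\Sigma$ lies in no wall or in exactly two walls.

If $X$ has one cell then $R$ has $m+1$ vertices and is a simplex. Otherwise choose a cell which is a leaf of the tree of cells. Let it be attached to the cell $H$ along the wall $W$. Each ridge $\rho \subset W$ lies in exactly one more wall. By (S2) this wall is a facet of $H$, so it is the other facet of $H$ through~$\rho$. As $\rho$ varies we find that all $m+1$ facets of $H$ are walls. Now let $H'$ be any cell adjacent to $H$. A facet of $H'$ other than $H \cap H'$ meets $H$ in a ridge. This ridge already lies in two walls contained in $H$, so that facet of $H'$ is not a wall.

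We conclude that $X$ consists of $H = \{b_{0}, \ldots, b_{m}\}$ and $m+1$ further cells $\{a_{i}\} \cup B_{i}$. The facets of $\Sigma$ are the sets $\{a_{i}\} \cup B_{ij}$, and the ridges with $x(\rho) = 1$ are the sets $B_{ij}$. We recover the facets of $R$ by uniting the facets of $\Sigma$ across these ridges. They are the sets $F_{ij}$, and hence $R \cong T_{m}$.
\end{proof}

\begin{corollary}
For $d \geq 5$ the segment from $f(\Delta_{d})$ to $f(T_{d})$ is a face of the convex hull of the flag vectors of $d$-polytopes.
\label{corollary_edge}
\end{corollary}
\begin{proof}
It is the face on which the non-negative functional $\delta$ vanishes.
\end{proof}

To pass to the closed convex hull we must also exclude large polytopes whose defect is positive but comparatively small. This is the purpose of the next two sections.

\section{Vertex figures}

Let $Q$ be a polytope of dimension $d \geq 6$. Call a vertex $v$ {\em good} if $\delta(Q/v) = 0$ and every ridge through $v$ is a simplex. Call it {\em bad} otherwise. By Theorem~\ref{theorem_classification} a good vertex $v$ satisfies either $Q/v \cong \Delta_{d-1}$ or $Q/v \cong T_{d-1}$. We say that $v$ is of {\em type A}, respectively {\em type B}. We identify the vertices of $Q/v$ with the neighbors of $v$. For a good vertex $v$, the ridges of $Q$ through $v$ are then obtained by adjoining $v$ to the ridges of $Q/v$.

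Call an edge {\em thick} if it lies in exactly $2d-2$ two-dimensional faces. The number of $2$-faces through an edge $vu$ is the degree of $u$ in $Q/v$. Hence a vertex of type A has $d$ edges, none of them thick. A vertex $v$ of type B has $2d$ edges. Exactly $d$ of them are thick, namely those leading to the $b$-vertices of $Q/v$.

\begin{lemma}
If two vertices of type A are adjacent then $Q$ is a simplex.
\label{lemma_A}
\end{lemma}
\begin{proof}
Let $u$ and $v$ be these vertices. Let $U$ consist of $u$ and its $d$ neighbors. This set is affinely independent. Any two edges at $u$ span a $2$-face, which is a triangle, so the vertices in $U$ are pairwise adjacent. Since $v$ has degree $d$, its neighbors are the other elements of $U$. Use barycentric coordinates with respect to $U$. A polytope lies in the cone spanned by the edges at any of its vertices. The cone at $u$ shows that all coordinates other than that of $u$ are non-negative on $Q$. The cone at $v$ shows the same for the coordinate of $u$. Hence $Q$ is the convex hull of $U$.
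\end{proof}

In the next proof we use the following fact, which holds since a $(k-1)$-sphere does not embed in $\Rrr^{k-1}$.
\begin{itemize}
\item[($*$)] If the boundary complex of a polytope of dimension at most $k$ has a subcomplex which is a $(k-1)$-sphere, then this subcomplex is the entire boundary.
\end{itemize}

\begin{lemma}
If a vertex of type B has two thick edges leading to good vertices then $Q \cong T_{d}$.
\label{lemma_B}
\end{lemma}
\begin{proof}
Call this vertex $b_{0}$. Choose a standard labeling $a_{i}, b_{i}$, for $1 \leq i \leq d$, of $Q/b_{0}$ such that $b_{1}$ and $b_{2}$ are good. They are of type B, since each has a thick edge.

We begin by matching the labelings at these three vertices. Choose a standard labeling $a'_{i}, b'_{i}$ of $Q/b_{1}$, indexed by $\{0, 2, 3, \ldots, d\}$, with $b'_{0} = b_{0}$. The quotient of $Q$ by the edge $b_{0}b_{1}$ is $T_{d-2}$. Its vertices correspond to the third vertices of the triangles through this edge. It inherits the two standard labelings $a_{i}, b_{i}$ and $a'_{i}, b'_{i}$, where $i \geq 2$. Since $d - 2 \geq 4$, we may permute the primed indices so that these two labelings agree. Put $a_{0} = a'_{0}$. In the same way $Q/b_{2}$ has a standard labeling, indexed by $\{0,1,3,\ldots,d\}$, which consists of $b_{0}$, the vertices $a_{i}, b_{i}$ for $i \neq 0,2$, and one more vertex~$a''_{0}$.

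The set $B_{034}$ contains both $b_{1}$ and $b_{2}$. The labeling at $b_{1}$ shows that the ridges containing it arise by adjoining $a_{0}$, $a_{3}$ or $a_{4}$. The labeling at $b_{2}$ shows that they arise by adjoining $a''_{0}$, $a_{3}$ or $a_{4}$. Hence $a''_{0} = a_{0}$. We now have $2d+2$ distinct vertices such that, for each $l \in \{0,1,2\}$, the vertices $a_{i}, b_{i}$ with $i \neq l$ form a standard labeling of $Q/b_{l}$.

This has two consequences. First, the set $R_{i;jk}$ is a ridge of $Q$, and a simplex, whenever $\{i,j,k\} \neq \{0,1,2\}$. Second, given a pair $\{i,j\}$, choose $l \in \{0,1,2\}$ outside this pair. The labeling at $b_{l}$ provides a facet $G_{ij}$ of $Q$ which contains the set $F_{ij}$ and neither of the edges $b_{l}b_{i}$ and $b_{l}b_{j}$. Thus $G_{ij}$ contains neither $b_{i}$ nor $b_{j}$, and different pairs give different facets.

Next we find the three remaining ridges. Put $\sigma = B_{012}$. For $k \geq 3$ the set $(\sigma - \{b_{k}\}) \cup \{a_{0}\}$ is contained in the simplex $R_{0;1k}$, so all its subsets are faces of $Q$. The face $G_{01} \cap G_{02} \cap G_{12}$ has dimension at most $d-3$ and contains $\sigma$. The proper subsets of $\sigma$ form a $(d-4)$-sphere in its boundary. By ($*$) this face is the simplex $\sigma$. Now all proper subsets of $\sigma \cup \{a_{0}\}$ are faces. They form a $(d-3)$-sphere in the boundary of $G_{01} \cap G_{02}$, which has dimension at most $d-2$. By ($*$) again, $G_{01} \cap G_{02}$ is the simplex $R_{0;12}$. The same argument applies to $R_{1;02}$ and $R_{2;01}$.

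Finally, the ridges $R_{i;jk}$ and $R_{j;ik}$, for $k \neq i,j$, form a $(d-2)$-sphere in the boundary of $G_{ij}$. By ($*$) the facet $G_{ij}$ contains no other ridges, and its vertex set is $F_{ij}$. The second facet through $R_{i;jk}$ is $G_{ik}$. Since the dual graph of $Q$ is connected, $Q$ has no other facets. Hence $Q \cong T_{d}$.
\end{proof}

\begin{theorem}
Let $Q$ be a polytope of dimension $d \geq 6$ which is equivalent to neither $\Delta_{d}$ nor $T_{d}$. Then every vertex of type A has at least $d-2$ bad neighbors, and every vertex of type B has at least $d-1$ bad neighbors.
\label{theorem_neighbors}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma_B} at most one of the $d$ thick edges at a vertex of type B leads to a good vertex. This proves the second statement.

Assume that a vertex $u$ of type A has three good neighbors $v$, $v'$ and $v''$. By Lemma~\ref{lemma_A} the vertex $v$ is of type B. The edge $uv$ is not thick, so $u$ is an $a$-vertex of $Q/v$. The triangles $uvv'$ and $uvv''$ are faces of $Q$. Hence $v'$ and $v''$ are adjacent to $u$ in $Q/v$, so they are $b$-vertices. Thus the edges $vv'$ and $vv''$ are thick, contradicting Lemma~\ref{lemma_B}.
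\end{proof}

\section{The number of vertices}

We now combine Theorem~\ref{theorem_neighbors} with rigidity, which limits the number of vertices that can be attached to a small set of bad vertices.

\begin{theorem}
Let $Q$ be a polytope of dimension $d \geq 6$ which is equivalent to neither $\Delta_{d}$ nor $T_{d}$. Then
$$ f_{0}(Q) \leq 2^{d-2} \cdot d^{3} \cdot D(Q) . $$
\label{theorem_count}
\end{theorem}
\begin{proof}
Write $D = D(Q)$. A {\em bad simplex} is a face of $Q$ which is a simplex, possibly empty, and has only bad vertices. Let $n_{j}$ be the number of bad simplices with $j$ vertices. Let $s$ and $t$ be the numbers of vertices of type A, respectively type B. Thus $f_{0}(Q) = n_{1} + s + t$.

A ridge which is not a simplex has $N \geq d$ vertices. It contributes $N-d+1$ to $\beta(Q)$, and $N \leq d \cdot (N-d+1)$. Since $\delta$ takes non-negative integer values, we obtain
\begin{equation}
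 n_{1} \leq d \cdot \beta(Q) + \sum_{v} \delta(Q/v) \leq d \cdot D .
\label{equation_bad_vertices}
\end{equation}

Next let $2 \leq j \leq d-2$, and let $\gamma_{j}$ be the sum of $g_{2}(Q/F)$ over all faces $F$ of dimension $j-3$. Note that $\gamma_{2} + \cdots + \gamma_{d-2} \leq D$. Let $\tau$ be a bad simplex with $j-2$ vertices. The quotient $Q/\tau$ has dimension $d-j+2 \geq 4$. The bad simplices through $\tau$ with $j-1$ vertices are vertices of this quotient, and those with $j$ vertices are edges between them. Apply Corollary~\ref{corollary_rigidity}(b) and sum over $\tau$ to get
$$ \binom{j}{2} \cdot n_{j} \leq (d-j+2) \cdot (j-1) \cdot n_{j-1} + \gamma_{j} . $$
The numbers $p_{j} = 2^{j-1} \binom{d+1}{j}/(d+1)$ satisfy $p_{1} = 1$, $p_{j} \geq 1$ and $p_{j}/p_{j-1} = 2(d-j+2)/j$. Hence $n_{j}/p_{j} \leq n_{j-1}/p_{j-1} + \gamma_{j}$. Iterating and using~\eqref{equation_bad_vertices} yields
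\begin{equation}
 n_{d-2} \leq p_{d-2} \cdot (n_{1} + D) \leq 2^{d-3} \cdot \binom{d+1}{3} \cdot D .
\label{equation_bad_simplices}
\end{equation}

For each vertex $u$ of type A use Theorem~\ref{theorem_neighbors} to choose a set $\sigma$ of $d-2$ bad neighbors. Since $Q/u$ is a simplex, $\sigma \cup \{u\}$ is a ridge. This ridge is a simplex, so $\sigma$ is a bad simplex of dimension $d-3$. The pair consisting of $\sigma$ and this ridge determines $u$. By the definition of $\alpha$, there are at most $3 n_{d-2} + \alpha(Q)$ incidences between such bad simplices and ridges. By~\eqref{equation_bad_simplices} we have
\begin{equation}
 s \leq \left( 2^{d-4} \cdot (d^{3} - d) + 1 \right) \cdot D \leq 2^{d-4} \cdot d^{3} \cdot D .
\label{equation_s}
\end{equation}

To bound $t$ we add up the degrees. The good vertices contribute $d \cdot s + 2d \cdot t$. By Theorem~\ref{theorem_neighbors} the bad vertices contribute at least $(d-1) \cdot t$. Corollary~\ref{corollary_rigidity}(b), applied to all the vertices of $Q$, gives
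$$ d \cdot s + (3d-1) \cdot t \leq 2 f_{1}(Q) \leq 2d \cdot (n_{1} + s + t) + 2D . $$
Thus $(d-1) \cdot t \leq d \cdot s + 2d \cdot n_{1} + 2D$, and so $t \leq 2s + 3n_{1} + D$. Together with~\eqref{equation_bad_vertices} and~\eqref{equation_s} this implies
\begin{equation*}
 f_{0}(Q) \leq 3s + 4n_{1} + D
 \leq \left( 3 \cdot 2^{d-4} \cdot d^{3} + 4d + 1 \right) \cdot D
 \leq 2^{d-2} \cdot d^{3} \cdot D .
\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
For $d \geq 6$ inequality~\eqref{equation_main} holds for every $d$-polytope $Q$, with equality if and only if $Q \cong T_{d}$.
\end{corollary}
\begin{proof}
Consider the linear functional $L = 2^{d-2} \cdot d^{3} \cdot D - f_{0}$. Lemma~\ref{lemma_zero} and Theorem~\ref{theorem_count} show that
\begin{equation}
 L(T_{d}) = -(2d+2), \qquad L(\Delta_{d}) = -(d+1), \qquad L(Q) \geq 0 \: \text{ for all other $Q$.}
\label{equation_L}
\end{equation}
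Inequality~\eqref{equation_main} is the statement $L \geq -(2d+2)$.
\end{proof}

\section{The closed convex hull}

By a {\em vertex} of a closed convex set we mean a point which is the unique minimizer of some linear functional.

\begin{theorem}
For $d \geq 6$ the flag vectors of the simplex, of the second hypersimplex and of its polar $T_{d}$ are three different vertices of $K_{d}$. Hence $K_{d}$ is not a cone, and in particular $K_{d} \neq C_{d}$.
\end{theorem}
\begin{proof}
Let $P$ be a $d$-polytope. Suppose that an affine functional $A$ vanishes at $f(P)$ and is at least $1$ at every other flag vector. Let $\Phi$ be the sum of all the coordinates, and put $M = 2 \Phi(f(P))$. Every flag vector $x$ satisfies
$$ \| x - f(P) \|_{1} \leq M \cdot A(x) + \Phi(x) - \Phi(f(P)) . $$
Indeed, both sides vanish at $x = f(P)$, and otherwise the right-hand side is at least $\Phi(x) + \Phi(f(P))$. The solutions of this inequality form a closed convex set, so it holds on all of $K_{d}$. Thus $f(P)$ is the unique minimizer of $M \cdot A + \Phi$ on $K_{d}$.

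For the simplex take $A = f_{0} - (d+1)$. For $T_{d}$ take $A = L + 2d + 2$ and use~\eqref{equation_L}. Polarity permutes the coordinates and preserves $K_{d}$, so the hypersimplex also gives a vertex. The three polytopes have $d+1$, $2d+2$ and $\binom{d+1}{2}$ vertices, and these numbers are different. Lastly, a cone has at most one vertex.
\end{proof}

The two sets $K_{d}$ and $C_{d}$ also differ on a large scale.

\begin{corollary}
Let $d \geq 6$ and let $x_{\lambda} = f(\Delta_{d}) + \lambda \cdot (f(T_{d}) - f(\Delta_{d}))$ for $\lambda \geq 0$. These points lie in~$C_{d}$, and their distance to $K_{d}$ grows linearly with $\lambda$. Moreover, the rays from $f(\Delta_{d})$ through flag vectors of polytopes are not dense among the rays of $C_{d}$.
\end{corollary}
\begin{proof}
We have $L(x_{\lambda}) = -(d+1) \cdot (1 + \lambda)$, whereas $L \geq -(2d+2)$ on $K_{d}$. This proves the first statement. By~\eqref{equation_L} the ray through $f(T_{d})$ is the only ray through a flag vector along which $L$ decreases. The cone $C_{d}$ also contains rays along which $L$ increases. By convexity it has a non-empty relatively open set of rays, other than the ray through $f(T_{d})$, along which $L$ decreases.
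\end{proof}

Observe that $x_{\lambda}$ satisfies every valid linear inequality whose functional is minimized by the simplex, while for $\lambda > 1$ it violates~\eqref{equation_main}. Hence~\eqref{equation_main} does not follow from any collection of such inequalities. In particular, it is not a consequence of the convolutions of toric $g$-numbers~\cite{Kalai_basis} together with the lower bounds for the ${\bf cd}$-index~\cite{Billera_Ehrenborg}.

\section{Concluding remarks}

Equality~\eqref{equation_question} remains open for $d = 4$ and $d = 5$. In dimension $4$ the entire ray from $f(\Delta_{4})$ through $f(T_{4})$ lies in the convex hull~\cite{Paffenholz_Werner}, so a different polytope would be needed. In dimension~$5$ the convex hull has a bounded edge by Corollary~\ref{corollary_edge}. Our argument does not reach its closure, since Theorem~\ref{theorem_classification} fails for the four-dimensional vertex figures. The defect involves flag numbers beyond the $f$-vector, and we have not settled the $f$-vector version of Nevo's question.

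The merging operation of Novik and Zheng~\cite{Novik_Zheng} produces infinitely many $(d-2)$-simplicial $2$-simple polytopes from a single one, other than the simplex, which has a simplex facet and a simple vertex outside that facet. The polytope $T_{d}$ has simple vertices but no simplex facet. It would be interesting to know which other polytopes give vertices of $K_{d}$. The higher hypersimplices and the half-cubes are natural candidates. Does $K_{d}$ have only finitely many vertices?

We have made no attempt to optimize the coefficient $2^{d-2} \cdot d^{3}$ in~\eqref{equation_main}. What is its smallest possible value?

\end{document}
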